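\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathcal E}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\G}{\mathbb G}
\newcommand{\mov}{\mathfrak m}
\newcommand{\fix}{\mathfrak f}
\newcommand{\BM}{\mathrm{B.M.}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\SL}{\mathrm{SL}}
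\newcommand{\GL}{\mathrm{GL}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Virtual localization without loss of torsion in the Witt ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the normalizer of the diagonal torus in $\SL_2$. We extend Levine's virtual localization theorem from strict $N$-actions to all $N$-actions. We then prove a fixed point formula that gives the localized quadratic degree of a virtual class in the Witt ring $W(k)$ itself, with no integer inverted.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Graber and Pandharipande \cite{GP} express the virtual fundamental class of a scheme with a torus action in terms of the fixed locus. Levine \cite[Theorem 6.7]{LevVL} proved a quadratic counterpart, for Witt sheaf cohomology and the normalizer $N$ of the diagonal torus $T\subset\SL_2$. His formula requires the action to be \emph{strict}, which is a condition on the involution of $X^T$ given by $N/T$. It holds after inverting $Me$, where $e$ is the Euler class of the standard representation, and $M$ is an integer depending on the action, the obstruction theory and an ambient smooth scheme. D'Angelo \cite{DAVL} extended this to $\SL$-oriented theories in which $\eta$ is invertible, again with $Me$ inverted.

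When $M$ is even, $W(k)[1/M]$ retains only the signatures, and it is the zero ring unless $k$ is formally real. Levine raises this problem in \cite[Remark 6.8]{LevVL}, and the computation of quadratic Donaldson-Thomas invariants in \cite[Theorem 1]{LV} is stated in $W(k)\otimes\mathbb Q$. The purpose of this paper is to remove both the strictness hypothesis and the loss of torsion.

Throughout, $k$ is a perfect field of characteristic $\ne2$, and $\Sch^N/k$ is the category of $N$-quasi-projective $k$-schemes. For $m\ge1$, $\rho_m$ is the irreducible representation of $N$ with weights $\pm m$.

\begin{IntroThm}[Virtual localization, see Theorems~\ref{thm:VirLoc} and \ref{thm:VirLocWitt}]\label{Intro1}
Let $\phi\colon E_\bullet\to L_{X/k}$ be an $N$-linearized perfect obstruction theory on an arbitrary $X\in\Sch^N/k$. Let $D$ be $T$ or $\mu_p\subset T$, with $p$ prime, and let $i\colon X^D\to X$ be the inclusion. For every $\SL$-oriented ring spectrum $\sE$ we have
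\[
[X,\phi]^\vir_N=i_*\big(e(N_i^\vir)^{-1}\cap[X^D,\phi^D]^\vir_N\big)
\]
after inverting the Euler classes of finitely many $\rho_m\oplus\rho_m^\vee$ with $\rho_m^D=0$. In Witt sheaf cohomology it suffices to invert the following.
\begin{enumerate}
\item For $D=T$: the class $M_Xe$, where $M_X$ is the product of the primes $p$ for which the schemes $X^{\mu_p}$ and $X^T$ differ.
\item For $D=\mu_2$: the class $e$ and an odd integer.
\end{enumerate}
\end{IntroThm}

The integer $M_X$ depends only on the action, and in general none of its prime factors can be dropped (Remark~\ref{rem:Sharp}). So an identity of classes at $X^T$ in Witt sheaf cohomology cannot always avoid inverting $2$. Our main result says that the degree can nevertheless be recovered from $X^T$ exactly.

Suppose that $X$ is projective and that $E_\bullet$ has rank zero and an $N$-linearized orientation $\det E_\bullet\cong\sL^{\otimes2}$. Inverting $e$ sends the equivariant degree of $[X,\phi]^\vir_N$ to an element of $W(k)$, the \emph{localized degree}. Levine's formula computes its image in $W(k)[1/M]$. We show that the localized degree is the ordinary quadratic degree for the twisted form $X^\natural$ of $X$ on which $T$ becomes the circle group. Put
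\[
\{m\}=q^m-q^{-m},\qquad z=\{1\}^2,\qquad \Delta_m=\{m\}^2\in\Z[z],
\]
and let $\sK=W(k)[[z]][\Delta_1^{-1},\Delta_2^{-1},\dots]$. This ring contains $W(k)[[z]]$.

\begin{IntroThm}[Localization of the degree, see Proposition~\ref{prop:Twist} and Theorem~\ref{thm:Degree}]\label{Intro2}
Each $N$-orbit $Z$ of connected components of $X^T$ has a contribution $I_Z\in\sK$, which depends only on $Z$, its induced obstruction theory, and the restrictions of $E_\bullet$ and the orientation to $Z$. The sum of the $I_Z$ lies in $W(k)[[z]]$, and
\[
\deg_k[X^\natural,\phi^\natural]^\vir=\Big(\sum_ZI_Z\Big)\Big|_{z=0}\quad\text{in }W(k).
\]
The left side is congruent to $\deg_k[X,\phi]^\vir$ modulo $2W(k)$. The two are equal if $-1$ is a square in $k$. They are also equal if the action and the linearizations are restricted from a special group, such as a product of groups $\SL_n$ and $\GL_n$.
\end{IntroThm}

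The twist cannot be omitted in general, since the same data on $X^T$ do not determine $\deg_k[X,\phi]^\vir$ (Remark~\ref{rem:Concluding}).

At isolated fixed points the formula is explicit. For $R\in\Z[z][\Delta_1^{-1},\Delta_2^{-1},\dots]$, subtract from $R$ its principal parts at all points $z=\xi+\xi^{-1}-2$ with $\xi$ a root of unity of $2$-power order, including $\xi=1$. Let $\nu(R)$ be the value at $z=0$ of what remains. This number lies in $\Z_{(2)}$.

\begin{IntroThm}[Isolated fixed points, see Proposition~\ref{prop:Isolated} and Corollary~\ref{cor:Isolated}]\label{Intro3}
Suppose that the weight zero part of $E_\bullet$ is acyclic on each $N$-stable connected component $Z$ of $X^T$. Let $m_1,\dots,m_n$ and $w_1,\dots,w_n$ be the positive weights of $E_0|_Z$ and $E_1|_Z$. If $\sum(w_i-m_i)$ is odd, then $I_Z=0$. Otherwise $I_Z=\theta_ZR_Z$, where $\theta_Z\in W(k)$ is the trace form \eqref{eqn:Theta} of the orientation and
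\[
R_Z=(-1)^{\sum(w_i-m_i)/2}\prod_{i=1}^n\frac{q^{w_i}-q^{-w_i}}{q^{m_i}-q^{-m_i}}.
\]
Summing over the latter components, we have
\[
\deg_k[X^\natural,\phi^\natural]^\vir=\sum_Z\nu(R_Z)\,\theta_Z\quad\text{in }W(k)\subset W(k)\otimes\Z_{(2)}.
\]
\end{IntroThm}

Localization in Witt sheaf cohomology gives the coefficients $R_Z|_{z=0}=\pm\prod w_i/m_i$ in place of $\nu(R_Z)$, and these may have even denominators.

Theorem~\ref{Intro2} rests on two observations. The quadratic degree can be computed in Balmer's Witt theory $\KW$ as well as in Witt sheaf cohomology. In $\KW$, the Euler class of $\rho_m\oplus\rho_m$ is, up to sign, the monic polynomial $\Delta_m$ rather than $m^2e^2$, and $\Delta_m$ is a non-zero divisor even when $2=0$ in $W(k)$.

Several of our tools have close predecessors. The advantage of $K$-theory used here goes back to Atiyah-Segal \cite{AS}, and the factors $\{m\}$ are familiar from the symmetrized virtual structure sheaf of Nekrasov-Okounkov \cite{NO}. The ring $\KW^*(BN)$ and the $\KW$-Euler classes of the $\rho_m$ were studied by D'Angelo \cite{DAVL,DAEuler}; we derive the closed form that we need directly. Proposition~\ref{prop:Conc} is a case of Haution's concentration theorem \cite{HauConc}, and we include a short proof. Deducing virtual localization from concentration is the strategy of \cite{CKL,AKLPR} for torus actions. The role of twisted forms in equivariant Witt sheaf cohomology over $\mathbb R$ is developed in \cite{MMW}.

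We collect the background in \S\ref{sec:Prelim}. In \S\ref{sec:Conc} we prove concentration, together with a lemma on torsors that takes the place of Vistoli's lemma. The computations in $\KW$ are in \S\ref{sec:BN}. Theorem~\ref{Intro1} is proved in \S\ref{sec:VirLoc}, and Theorems~\ref{Intro2} and \ref{Intro3} in \S\ref{sec:Degree}.

\section{Preliminaries and background}\label{sec:Prelim}

\subsection{Equivariant Borel-Moore homology}
Let $G$ be a smooth linear algebraic group over $k$ whose identity component $T$ is a split torus, for example $N$ or $N^n$. Let $\sE$ be a commutative ring spectrum with an $\SL$-orientation $\mathrm{MSL}\to\sE$.

We use the algebraic Borel construction of \cite[\S3]{LevVL}. Thus $E_jG$ is an open subscheme of a representation, $G$ acts freely on it, and $B_j=G\backslash E_jG$. For $X\in\Sch^G/k$ and a virtual $G$-bundle $v$ on $X$, set
\[
H_j(X,v)=\bigoplus_{a,b}\sE^\BM_{a,b}(X\times^GE_jG/B_j,v_j).
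\]
The equivariant Borel-Moore homology $H(X,v)$ is the degreewise inverse limit over $j$. We write a twist by a locally free sheaf $\mathcal V$ as a twist by the bundle $V=\V(\mathcal V)$. A smooth $Y$ has a fundamental class $[Y]\in H(Y,T_Y)$. Cap product with the Euler class is an operator $e(V)\colon H(X,v)\to H(X,v-V)$.

The following properties hold for $H_j$ and $H$; see \cite[\S\S2.2, 3.1, 3.2, 4.2]{DJK} and \cite[\S\S1, 3]{LevVL}.
\begin{enumerate}
\item[(P1)] Proper push-forward and smooth pull-back are functorial and commute in cartesian squares. Pull-back to a torsor under a vector bundle is bijective.
\item[(P2)] If $r\colon V\to X$ is a vector bundle with zero section $s$, then $s_*\alpha=r^!(e(V)\alpha)$. Euler classes are multiplicative in exact sequences, and they commute with proper push-forward and smooth pull-back. A bundle with a nowhere vanishing invariant section has Euler class zero.
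\item[(P3)] If $\iota\colon Y'\to Y$ is a closed immersion of smooth schemes with normal bundle $V$, then $\iota^![Y]=[Y']$ and $\iota^!\iota_*=e(V)$.
\item[(P4)] For $X\subset Y$ closed, the specialization $\spe\colon H(Y,v)\to H(C_{X/Y},v)$ commutes with Euler classes of bundles on $Y$. For $Y'\subset Y$ closed and $X'=X\cap Y'$, it commutes with push-forward along $Y'\to Y$ and $C_{X'/Y'}\to C_{X/Y}$.
\end{enumerate}
The last assertion is the naturality of boundary maps for the closed immersion between the two deformation spaces. Each $H_j$ has long exact localization sequences. We do not assume this for $H$.

\subsection{Virtual fundamental classes}\label{subsec:Vir}
Fix a closed immersion $X\to Y$ in $\Sch^G/k$, with ideal $\sI$ and with $Y$ smooth. As in \cite[\S\S4, 5]{LevVL}, a $G$-linearized perfect obstruction theory $\phi$ is given by an equivariant map of complexes $(E_1\to E_0)\to(\sI/\sI^2\to\Omega_Y|_X)$, with $E_0$ and $E_1$ locally free, such that
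\begin{equation}\label{eqn:POT}
E_1\to E_0\oplus\sI/\sI^2\to\Omega_Y|_X\to0
\end{equation}
is exact. Put $F_i=\V(E_i)$, $C=C_{X/Y}$ and $A=C\times_XF_0$. The sequence \eqref{eqn:POT} gives a free action of $T_Y|_X$ on $A$, and a closed immersion $\kappa$ of the quotient $Q$ in $F_1$:
\begin{equation}\label{eqn:Chain}
C\xleftarrow{\ \pi_1\ }A\xrightarrow{\ \pi_2\ }Q\xrightarrow{\ \kappa\ }F_1\xrightarrow{\ \pi_3\ }X.
\end{equation}
The maps $\pi_1,\pi_2,\pi_3$ are torsors under $F_0$, $T_Y$, $F_1$ respectively, and
\begin{equation}\label{eqn:Vir}
[X,\phi]^\vir_G=(\pi_3^!)^{-1}\kappa_*(\pi_2^!)^{-1}\pi_1^!\spe[Y]\in H(X,F_0-F_1).
\end{equation}
This class is independent of $Y$ and of the representative of $\phi$; see \cite{LevISNC} and \cite[Proposition 4.5, Remark 4.6]{LevVL}. The operations in \eqref{eqn:Vir} commute with maps of ring spectra and with smooth base change.

\subsection{Witt spectra}\label{subsec:Witt}
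When $\eta$ is invertible in $\sE$, we write $\sE^n$ for $\sE^{a,b}$ with $a-b=n$. For smooth $B$ we have $\EM(\sW_*)^n(B)=H^n(B,\sW)$.

The ring spectrum $\KW$ represents Balmer's Witt groups, so $\KW^0(B)=W(B)$. It has an $\SL$-orientation whose Thom classes are the Koszul complexes \cite{PW,AnWitt}. On the zero section, the Koszul complex of a bundle of even rank is the orthogonal sum of its middle term and a hyperbolic space. Hence we may normalize the periodicity unit $\beta\in\KW^{-4}(k)$ so that
\begin{equation}\label{eqn:Koszul}
\beta\, e(V)=[\Lambda^2V,\wedge]\in W(B)
\end{equation}
for all rank four bundles $V$ with trivialized determinant.

Let $\kw$ be the connective cover of $\KW$ for the homotopy $t$-structure, as in \cite{BH}. The homotopy sheaves of $\KW$ are $\sW[\beta^{\pm1}]$. So there are ring maps $\KW\leftarrow\kw\to\EM(\sW_*)$ and exact sequences
\begin{equation}\label{eqn:Bott}
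H^{n-1}(B,\sW)\to\kw^{n+4}(B)\xrightarrow{\beta}\kw^n(B)\to H^n(B,\sW).
\end{equation}
Since $\Sigma^\infty B_+$ is connective, $\kw^0(B)=W(B)$. Since $\mathrm{MSL}$ is connective, the orientation of $\KW$ lifts to $\kw$. It induces the usual Thom classes for $\EM(\sW_*)$, because those are determined Zariski locally.

We use two further facts. The Euler class of a line bundle is zero when $\eta$ is invertible \cite{AnSL,HauOdd}. Push-forward on $\KW^0$ along a finite separable field extension is the transfer given by the trace; this follows from the corresponding result for the sphere spectrum \cite{Hoyois}.

\section{Concentration and a lemma on torsors}\label{sec:Conc}

Fix a closed subgroup scheme $D\subset T$ that is normal in $G$. For a character $\chi$ of $T$, let
\[
V_\chi=\{\varphi\in k[G]\mid\varphi(gt)=\chi(t)^{-1}\varphi(g)\}
\]
be the induced representation. The Euler class of $V_\chi\oplus V_\chi^\vee$ is an untwisted central element $a_\chi\in\sE_G^{*,*}(k)$. Let $S_D$ be the multiplicative set generated by the $a_\chi$ with $\chi|_D\neq1$.

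\begin{proposition}[cf.\ \cite{HauConc}]\label{prop:Conc}
For each $X\in\Sch^G/k$ there is an $a\in S_D$ such that $i_*\colon H(X^D,v)[1/a]\to H(X,v)[1/a]$ is bijective for all $v$.
\end{proposition}

\begin{proof}
We first show that if $U^D=\emptyset$, then some $a\in S_D$ annihilates $H_j(U,v)$ for all $j$ and $v$. We may assume that $U$ is reduced and non-empty. By noetherian induction, the localization sequence and (P2), it suffices to find a $\chi$ with $\chi|_D\ne1$ such that $V_\chi$ has a nowhere vanishing invariant section on some non-empty $G$-stable open subscheme.

Embed $U$ equivariantly in a projective space whose coordinates are $T$-eigenvectors, and let $U_0$ be an irreducible component of $U$. Since $D$ does not act trivially on $U_0$, there are two coordinates, neither identically zero on $U_0$, whose ratio $f$ satisfies $f(tu)=\chi(t)f(u)$ with $\chi|_D\ne1$. Extend $f$ by zero on the other components. Then $f$ is regular on a dense $T$-stable open subscheme of $U$. As $G/T$ is finite, this contains a dense $G$-stable open subscheme $U_1$. The map $U_1\to V_\chi$, $u\mapsto(g\mapsto f(g^{-1}u))$, is equivariant and not identically zero. Its non-vanishing locus is the required open subscheme.

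Now take $U=X\setminus X^D$. The resulting $a$ annihilates the kernel and cokernel of $i_*$ on each $H_j$. Given $\alpha\in H_j(X,v)$, choose $\alpha'$ with $i_*\alpha'=a\alpha$, and put $r_j(\alpha)=a\alpha'$. This does not depend on the choice of $\alpha'$, so the $r_j$ commute with the transition maps. Their limit $r$ satisfies $ri_*=a^2$ and $i_*r=a^2$.
\end{proof}

If $D$ acts trivially on $Z\in\Sch^G/k$, then each $G$-linearized sheaf or bundle $V$ on $Z$ splits as $V^\fix\oplus V^\mov$. Here $V^\fix$ is the $D$-invariant part and $V^\mov$ is the sum of the other $D$-weight spaces. Both are $G$-stable, since $D$ is normal.

\begin{corollary}\label{cor:Inv}
Suppose that $D$ acts trivially on $Z$ and that $V=V^\mov$ is a $G$-bundle on $Z$. Then $e(V)\colon H(Z,v)\to H(Z,v-V)$ becomes bijective, for all $v$, after inverting some $a\in S_D$.
\end{corollary}

\begin{proof}
The $D$-fixed subscheme of the total space of $V$ is the zero section. Apply Proposition~\ref{prop:Conc}, (P1) and (P2).
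\end{proof}

The next lemma requires no localization.

\begin{lemma}\label{lem:Torsor}
Let $f\colon A\to U$ in $\Sch^G/k$ be a torsor under a $G$-bundle $V$. Let $\iota_U\colon U'\to U$ be a closed immersion, and suppose that $V|_{U'}=V'\oplus V''$. Let $\iota_A\colon A'\to A$ be the inclusion of a $G$-stable $V'$-subtorsor $f'\colon A'\to U'$ of $f^{-1}(U')$. Then
\[
\iota_{A*}f'^!\alpha=f^!\iota_{U*}(e(V'')\alpha)\qquad\text{for }\alpha\in H(U',v+V'').
\]
\end{lemma}

\begin{proof}
The action map $A'\times_{U'}V''\to f^{-1}(U')$ is a map of $V$-torsors, hence an isomorphism. It makes $f^{-1}(U')$ a vector bundle over $A'$, with projection $r$ say, whose zero section $s$ is the inclusion. By (P2),
\[
s_*f'^!\alpha=r^!\big(e(V'')f'^!\alpha\big)=(f'r)^!(e(V'')\alpha).
\]
The map $f'r$ is the base change of $f$ to $U'$. Push forward to $A$ and use (P1).
\end{proof}

\section{Witt theory of $BN$}\label{sec:BN}

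Let $G=N$. This group is generated by $T$ and $\sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The representation $\rho_m$ has a basis $e_1,e_2$, of weights $m,-m$, with $\sigma e_1=(-1)^me_2$ and $\sigma e_2=e_1$. The remaining irreducible representations are the trivial one and the sign character $\sgn$ of $N/T$. We identify $\det\rho_m$ with $\sgn^{m+1}$ by means of $e_1\wedge e_2$.

For $\chi(t)=t^{\pm m}$ we have $V_\chi\cong\rho_m\cong\rho_m^\vee$. So $a_\chi$ equals $e(\rho_m\oplus\rho_m)$ up to a unit of $W(k)$.

By \cite[Proposition 5.5]{LevBG} and \cite[Theorem 5.1]{LevAB},
\begin{equation}\label{eqn:HBN}
H^*(BN,\sW)=W(k)[x,e]/(x^2-1,(1+x)e).
\end{equation}
Here $e=e(\rho_1)$ has degree $2$. The class $x$, of degree $0$, is the discriminant of the double cover $BT\to BN$, that is, the class of $\sgn$ with the form $\langle1\rangle$. (The description of this ring in \cite[Remark 6.8]{LevVL} contains misprints.) For fixed $n$ and large $j$, we have $H^n(B_j,\sW)=H^n(BN,\sW)$.

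\subsection{A character for invariant forms}
Let $W_N(k)$ be the Witt ring of representations of $N$ with an invariant non-degenerate symmetric form. The Borel construction gives a ring map $W_N(k)\to\KW^0_N(k)=\lim_jW(B_j)$.

Let $(V,b)$ be such a representation, with weight spaces $V_w$. The form $b(u,\sigma v)$ on $V_w$ is non-degenerate. Since $\sigma^2$ acts on $V_w$ by $(-1)^w$, this form is symmetric for even $w$ and skew-symmetric for odd $w$. Define
\[
\ch(V,b)=\sum_{n\in\Z}(-q^2)^n\,[V_{2n},b(-,\sigma-)]\in W(k)[q^{\pm2}].
\]
For $m\equiv m'\bmod2$ the determinant of $\rho_m\oplus\rho_{m'}$ is trivialized. In this case put
\[
\lambda_{m,m'}=[\Lambda^2(\rho_m\oplus\rho_{m'}),\wedge]\in W_N(k),\qquad\zeta=\lambda_{1,1}.
\]

\begin{lemma}\label{lem:Char}
The map $\ch$ is a $W(k)$-algebra homomorphism from $W_N(k)$ onto $W(k)[z]$, with kernel $W(k)\cdot(1+x)$. Moreover
\[
\ch(\lambda_{m,m'})=-(-1)^{(m+m')/2}\{m\}\{m'\}.
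\]
In particular $\ch(\zeta)=z$, the algebra $W_N(k)$ is generated by $x$ and $\zeta$, and $(1+x)\zeta=0$.
\end{lemma}

\begin{proof}
An $N$-stable Lagrangian of $V$ meets each $V_w$ in a Lagrangian for $b(-,\sigma-)$, so $\ch$ is well defined. It is multiplicative because a tensor product of two skew-symmetric forms is hyperbolic.

The representations of $N$ are semisimple, and the irreducible ones are absolutely irreducible and self-dual. For odd $m$ the invariant form on $\rho_m$ is skew-symmetric, so a symmetric form on a sum of copies of $\rho_m$ is hyperbolic. Therefore $W_N(k)$ is spanned over $W(k)$ by $1$, $x$, and the $\rho_{2n}$ with $b(e_1,e_2)=1$. These have characters $1$, $-1$ and $(-1)^n(q^{2n}+q^{-2n})$. This gives the image and the kernel.

Let $\omega$ be the determinant form, with $\omega(e_1,e_2)=1$. The summand $\det\rho_m\oplus\det\rho_{m'}$ of the exterior square is hyperbolic, so
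\[
\lambda_{m,m'}=-[\rho_m\otimes\rho_{m'},\omega\otimes\omega].
\]
On $\rho_m$, the form $\omega(-,\sigma-)$ is diagonal with entries $(-1)^m$ and $-1$. Writing $t^2=-q^2$, we find
\[
\ch(\lambda_{m,m'})=-\big((-t)^m-t^{-m}\big)\big((-t)^{m'}-t^{-m'}\big)=-(-1)^{(m+m')/2}\{m\}\{m'\}.
\]
Finally, $\mathrm{diag}(1,-1)$ is an isometry $\sgn\otimes(\rho_1,\omega)\cong(\rho_1,-\omega)$, so $x\zeta=-\zeta$.
\end{proof}

\begin{proposition}\label{prop:Char}
The map $\ch$ extends to a $W(k)$-algebra homomorphism
\[
\ch\colon\KW^0_N(k)\to W(k)[[z]]
\]
with the following properties.\\[2pt]
1. If $c\in\KW_N^0(k)$ has image $a+bx\in H^0(BN,\sW)$, then $\ch(c)|_{z=0}=a-b$.\\[2pt]
2. For $m\equiv m'\bmod 2$, we have $\ch(\beta\,e(\rho_m\oplus\rho_{m'}))=-(-1)^{(m+m')/2}\{m\}\{m'\}$.\\[2pt]
3. In Witt sheaf cohomology, $e(\rho_m\oplus\rho_m)=\pm m^2e^2$.
\end{proposition}

\begin{proof}
Fix $n$, and take $j$ so large that $B_j$ and $BN$ have the same Witt sheaf cohomology in degrees $\le4n$. Filter $W(B_j)=\kw^0(B_j)$ by the ideals $J^r=\beta^r\kw^{4r}(B_j)$.

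Let $0\le r\le n$. By \eqref{eqn:HBN}, $H^{4r-1}(B_j,\sW)=0$. Also $H^{4r}(B_j,\sW)$ is free on $e^{2r}$ if $r>0$, and on $1,x$ if $r=0$. These generators lift to $\kw$. So \eqref{eqn:Bott} gives $J^r/J^{r+1}\cong H^{4r}(B_j,\sW)$. By \eqref{eqn:Koszul} we have $\zeta=\beta e(\rho_1)^2$, so $\zeta^r$ corresponds to $e^{2r}$.

It follows that $W(B_j)/J^{n+1}$ is free over $W(k)$ on $1+x,1,\zeta,\dots,\zeta^n$. By Lemma~\ref{lem:Char}, the span of $1+x$ is an ideal. The quotient by this ideal is $W(k)[z]/(z^{n+1})$, with $\zeta\mapsto z$ and $x\mapsto-1$. These maps are compatible as $j$ and $n$ vary, and we define $\ch$ as their limit. It extends the earlier map, since the two agree on the generators $x$ and $\zeta$.

Now (1) is the case $n=0$, and (2) follows from \eqref{eqn:Koszul} and Lemma~\ref{lem:Char}. For (3), the Euler class in question is the image of $\lambda_{m,m}$ in $J^1/J^2=W(k)e^2$. This image is read off from the coefficient of $z$ in $\ch(\lambda_{m,m})=\pm\Delta_m$, which is $\pm m^2$.
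\end{proof}

Compare (3) with \cite[Theorem 7.1]{LevBG}.

\subsection{Inverting the Euler classes}
By Proposition~\ref{prop:Char}(2), $\ch$ extends to a ring homomorphism from the degree zero part of $S_T^{-1}\KW^*_N(k)$ to
\[
\sK=W(k)[[z]][\Delta_1^{-1},\Delta_2^{-1},\dots].
\]
Let $\widehat W(k)=\lim_nW(k)/2^n$. The class $2$ lies in the fundamental ideal of $W(k)$, and the powers of this ideal have zero intersection \cite{AP}. Hence
\[
W(k)\subset W(k)\otimes\Z_{(2)}\subset\widehat W(k).
\]

\begin{lemma}\label{lem:CT}
1. The map $W(k)[[z]]\to\sK$ is injective.\\[2pt]
2. Evaluation at $z=0$ extends to a $W(k)$-linear map $\CT\colon\sK\to\widehat W(k)$.\\[2pt]
3. For $R\in\Z[z][\Delta_1^{-1},\Delta_2^{-1},\dots]$, we have $\nu(R)\in\Z_{(2)}$ and $\CT(R)=\nu(R)$.
\end{lemma}

\begin{proof}
The polynomial $\Delta_m$ is monic, so it is a unit in $\mathbb F_2((z))$, and therefore in each $(\Z/2^n)((z))$. This gives compatible ring maps $\sK\to(W(k)/2^n)((z))$. They are jointly injective on $W(k)[[z]]$, which proves (1). For (2), take the coefficients of $z^0$.

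For (3), the roots of the $\Delta_m$ have the form $\xi+\xi^{-1}-2=-(1-\xi)(1-\xi^{-1})$, with $\xi$ a root of unity. Such a root vanishes modulo every prime above $2$ if the order of $\xi$ is a power of $2$. Otherwise it is a unit at these primes. Separating the two kinds of roots, write $R=f/\Delta'\Delta''$, where $\Delta',\Delta''\in\Z[z]$ are monic, $\Delta'\equiv z^{\deg\Delta'}\bmod2$, and $\Delta''(0)$ is odd. The resultant of $\Delta'$ and $\Delta''$ is odd, so
\[
R=f'/\Delta'+f''/\Delta'',\qquad f',f''\in\Z_{(2)}[z],\quad\deg f'<\deg\Delta'.
\]
By definition, $\nu(R)=f''(0)/\Delta''(0)$. Modulo $2^n$, the first summand is a polynomial in $z^{-1}$ without constant term. The second is a power series with constant term $\nu(R)$.
\end{proof}

\section{Virtual localization}\label{sec:VirLoc}

Let $G$ and $D$ be as in \S\ref{sec:Conc}, and let $X\subset Y$ and $\phi$ be as in \S\ref{subsec:Vir}. The fixed subscheme $Y'=Y^D$ is smooth \cite[Theorem 5.4]{Fogarty}, with tangent bundle $T_Y^\fix$ and normal bundle $T_Y^\mov$. Put $X'=X^D=X\cap Y'$, and let $\sI'$ be its ideal in $Y'$. We write $E_i^\fix$, $F_i^\mov$, and so on, for the fixed and moving parts of the restrictions to $X'$.

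\begin{lemma}[cf.\ {\cite[Proposition 1]{GP}}]\label{lem:Fixed}
The map $\phi$ induces a $G$-linearized perfect obstruction theory $\phi^D$ on $X'$, with complex $E_\bullet^\fix$. Let
\[
C'\xleftarrow{\ \pi_1'\ }A'\xrightarrow{\ \pi_2'\ }Q'\xrightarrow{\ \kappa'\ }F_1^\fix\xrightarrow{\ \pi_3'\ }X'
\]
be the diagram \eqref{eqn:Chain} for $X'\subset Y'$ and $\phi^D$. It maps to the diagram for $X\subset Y$ by closed immersions. These exhibit $\pi_1',\pi_2',\pi_3'$ as subtorsors under $F_0^\fix$, $T_Y^\fix$, $F_1^\fix$ respectively.
\end{lemma}

\begin{proof}
Restrict \eqref{eqn:POT} to $X'$ and take fixed parts. The result is exact. The map $(\sI/\sI^2|_{X'})^\fix\to\Omega_{Y'}|_{X'}$ factors through the quotient $\sI'/\sI'^2$, so
\[
E_1^\fix\to E_0^\fix\oplus\sI'/\sI'^2\to\Omega_{Y'}|_{X'}\to0
\]
is exact as well. This defines $\phi^D$.

The new sequence is a termwise quotient of \eqref{eqn:POT}. Hence the closed immersion $A'=C'\times_{X'}F_0^\fix\to A$ is compatible with the maps to $F_1^\fix\subset F_1$, and with the actions of $T_Y^\fix\subset T_Y$. Finally $Q'\subset Q$, because $A'\to Q'$ is faithfully flat.
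\end{proof}

Let $i\colon X^D\to X$ be the inclusion. Corollary~\ref{cor:Inv} allows us to define the operator
\[
e(N_i^\vir)^{-1}=e(F_1^\mov)\,e(F_0^\mov)^{-1}
\]
on the localized homology of $X^D$.

\begin{theorem}[Virtual localization]\label{thm:VirLoc}
There is an $a\in S_D$ such that
\[
[X,\phi]_G^\vir=i_*\big(e(N_i^\vir)^{-1}[X^D,\phi^D]_G^\vir\big)\quad\text{in }H(X,F_0-F_1)[1/a].
\]
\end{theorem}

\begin{proof}
We invert an $a$ for which Proposition~\ref{prop:Conc} holds for $Y$, and for which Corollary~\ref{cor:Inv} holds for the moving bundles on the primed schemes. We write $\iota$ for each inclusion of a primed scheme in its unprimed counterpart.

Twists are identified by means of the decompositions $V=V^\fix\oplus V^\mov$. Conventions for cancelling a moving bundle $V$ against $-V$ can differ by the automorphism of the twist induced by $-1\in\GL(V)$. This automorphism fixes $e(V)$, which is invertible, so it acts trivially here.

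\smallskip\noindent{\bf Step 1}. By Proposition~\ref{prop:Conc}, $[Y]=\iota_*y$ for some $y\in H(Y',T_Y)[1/a]$. Applying $\iota^!$ and using (P3), we get
\begin{equation}\label{eqn:Ambient}
e(T_Y^\mov)\,y=[Y'].
\end{equation}

\smallskip\noindent{\bf Step 2}. Let $\spe'$ be the specialization for $X'\subset Y'$. The group $D$ acts trivially on $C'$, so we may define
\[
c=e(F_0^\mov)^{-1}\spe'(y),\qquad d=(\pi_2'^!)^{-1}\pi_1'^!c,\qquad\alpha=(\pi_3'^!)^{-1}\kappa'_*d.
\]
By (P4), $\spe[Y]=\iota_*\spe'(y)=\iota_*(e(F_0^\mov)c)$.

\smallskip\noindent{\bf Step 3}. Applying Lemma~\ref{lem:Torsor} first to $\pi_1$ and then to $\pi_2$ gives
\[
\pi_1^!\spe[Y]=\iota_*\pi_1'^!c=\iota_*\pi_2'^!d=\pi_2^!\iota_*\big(e(T_Y^\mov)d\big).
\]
Insert this in \eqref{eqn:Vir} and apply Lemma~\ref{lem:Torsor} to $\pi_3$:
\begin{align*}
\pi_3^![X,\phi]_G^\vir&=\kappa_*\iota_*\big(e(T_Y^\mov)d\big)=\iota_*\pi_3'^!\big(e(T_Y^\mov)\alpha\big)\\
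&=\pi_3^!i_*\big(e(F_1^\mov)e(T_Y^\mov)\alpha\big).
\end{align*}

\smallskip\noindent{\bf Step 4}. Euler classes commute with all the operations used in Step 2. So \eqref{eqn:Ambient} gives
\[
e(F_0^\mov)e(T_Y^\mov)\alpha=(\pi_3'^!)^{-1}\kappa'_*(\pi_2'^!)^{-1}\pi_1'^!\spe'[Y']=[X^D,\phi^D]^\vir_G.
\]
Substitute this in Step 3 and cancel $\pi_3^!$.
\end{proof}

We now take $G=N$ and $\sE=\EM(\sW_*)$. By Proposition~\ref{prop:Char}(3),
\begin{equation}\label{eqn:pLocal}
S_{\mu_p}^{-1}H(X,v)=H(X,v)[1/e]\otimes\Z_{(p)}.
\end{equation}
Let $M_X$ be the product of the primes $p$ with $X^{\mu_p}\ne X^T$. There are finitely many, as each divides a non-zero difference of weights in an equivariant projective embedding of $X$.

We first explain why $e(N_i^\vir)^{-1}$ is defined on $X^T$ once $M_Xe$ is inverted. For $w>0$, let $F_0^{(w)}\to F_1^{(w)}$ be the part of $(F_0\to F_1)|_{X^T}$ of weights $\pm w$. There are two cases.

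Suppose that every prime factor of $w$ divides $M_X$. By Corollary~\ref{cor:Inv} and \eqref{eqn:pLocal}, $e(F_0^{(w)})$ is bijective after localizing at any $p\nmid M_X$. Hence it is bijective on $H(X^T,-)[1/M_Xe]$. We put $\varepsilon_w=e(F_1^{(w)})e(F_0^{(w)})^{-1}$.

Suppose instead that $w$ has a prime factor $p\nmid M_X$. The $\mu_p$-invariant part of $\Omega_X|_{X^T}$ is $\Omega_{X^{\mu_p}}=\Omega_{X^T}$, which has $T$-weight zero. So $h_0(E_\bullet|_{X^T})$ has no part of weight $\pm w$, and $F_0^{(w)}$ is a subbundle of $F_1^{(w)}$. We put $\varepsilon_w=e(F_1^{(w)}/F_0^{(w)})$.

Set $e(N_i^\vir)^{-1}=\prod_w\varepsilon_w$. By (P2), $\varepsilon_w=e(F_1^{(w)})e(F_0^{(w)})^{-1}$ whenever $e(F_0^{(w)})$ is invertible, so this agrees with the earlier definition.

\begin{theorem}\label{thm:VirLocWitt}
Let $G=N$ and $\sE=\EM(\sW_*)$.\\[2pt]
1. For $D=T$, the formula of Theorem~\ref{thm:VirLoc} holds after inverting $M_Xe$.\\[2pt]
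2. For $D=\mu_p$, it holds after inverting $e$ and an integer prime to $p$.
\end{theorem}

\begin{proof}
Part (2) follows from Theorem~\ref{thm:VirLoc} and Proposition~\ref{prop:Char}(3).

Part (1) is an equality in a $\Z[1/M_X]$-module, so it may be checked after localizing at each prime $p\nmid M_X$. For such a prime, $X^{\mu_p}=X^T$, and (2) gives
\[
[X,\phi]^\vir_N=i_*\Big(\prod_{p\nmid w}\varepsilon_w\cdot[X^T,\phi^{\mu_p}]_N^\vir\Big).
\]
Let $O=\bigoplus_{p\mid w}F_1^{(w)}/F_0^{(w)}$. The cotangent complex of $X^T$ has $T$-weight zero, so $\phi^{\mu_p}$ vanishes on the summands of non-zero weight. Thus $\phi^{\mu_p}$ has a representative obtained from $\phi^T$ by adding $O$ to the obstruction bundle, with zero maps. Compute the virtual class with this representative and the embedding $X^T\subset Y^T$. The cone $Q$ is that of $\phi^T$, placed in the zero section of $O$. By (P2),
\[
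[X^T,\phi^{\mu_p}]_N^\vir=e(O)[X^T,\phi^T]_N^\vir=\prod_{p\mid w}\varepsilon_w\cdot[X^T,\phi^T]_N^\vir.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:Sharp}
1. For a strict action, $X^T$ is the disjoint union of the scheme $|X|^N$ of \cite{LevVL} and a scheme whose localized homology vanishes \cite[\S6, Step 1]{LevVL}. Our formula then takes the form given there.\\[2pt]
2. The integer $M_X$ cannot be reduced in general. Let $X$ be the affine plane $\rho_p$, with its fundamental class, so that $M_X=p$. Under homotopy invariance $[X]$ corresponds to $1\in H^*(BN,\sW)$, and the image of $i_*$ consists of the multiples of $e(\rho_p)$. Suppose $[X]$ lies in this image after inverting $ne$. Then $p$ is a unit in $W(k)[1/n]$, by Proposition~\ref{prop:Char}(3). This forces $p\mid n$ if $p=2$ or if $k$ is formally real.\\[2pt]
3. In contrast, if $k$ is not formally real, then the formula for $\sE=\KW$ and $D=T$ holds after inverting $e$ alone. Indeed, once $\zeta$ is inverted we have $\lambda_{m,m}=\pm\Delta_m(\zeta)$, by Lemma~\ref{lem:Char}. Write $\Delta_m\equiv z^ru(z)\bmod2$ with $u(0)=1$. The element $u(\zeta)$ is a unit, because $\zeta$ is nilpotent in each $W(B_j)$. Since $2$ is nilpotent in $W(k)$, $\lambda_{m,m}$ is a unit too.
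\end{remark}

\section{Localization of the quadratic degree}\label{sec:Degree}

In this section $G=N$, $D=T$, and $X$ is projective. The complex $E_\bullet$ has rank zero and an $N$-linearized orientation $\det E_\bullet\cong\sL^{\otimes2}$. The orientation trivializes the twist $F_0-F_1$, so push-forward to $\Spec k$ gives a degree map $\deg^\sE_N$ \cite[Proposition 5.3]{LevVL}. We write
\begin{equation}\label{eqn:ab}
\deg_N^{\EM(\sW_*)}[X,\phi]_N^\vir=a+bx,\qquad a,b\in W(k).
\end{equation}
By \eqref{eqn:HBN}, the localized degree is $a-b$.

\subsection{Twisted forms}
Let $P$ be an $N$-torsor over $k$, and write $P/T=\Spec k[s]/(s^2-d_P)$. The scheme $X_P=P\times^NX$ inherits an oriented obstruction theory $\phi_P$.

Let $P^\natural\subset\SL_2$ be the scheme of elements that conjugate $T$ to the rotation group of the form $\langle1,1\rangle$. This is an $N$-torsor with $d_{P^\natural}=-1$. We write $(X^\natural,\phi^\natural)$ for the twist by $P^\natural$.

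\begin{proposition}\label{prop:Twist}
We have $\deg_k[X_P,\phi_P]^\vir=a+b\langle d_P\rangle$. In particular,
\[
\deg_k[X,\phi]^\vir=a+b,\qquad\deg_k[X^\natural,\phi^\natural]^\vir=a-b.
\]
These two degrees agree if $-1$ is a square in $k$. They also agree if the action, $\phi$ and the orientation are restricted along a homomorphism from $N$ to a special group.
\end{proposition}

\begin{proof}
The scheme $U=P\times^NE_jN$ is a non-empty open subscheme of an affine space over $k$, and the projection $g\colon U\to B_j$ is smooth. The pull-back of $X\times^NE_jN$ along $g$ is $X_P\times U$, compatibly with all the data. By smooth base change, $g^*(a+bx)$ is the constant class $\deg_k[X_P,\phi_P]^\vir$. Also $g^*x=\langle d_P\rangle$. The map $W(k)\to W(k(U))$ is injective because $U$ is rational, and the formula follows.

If $-1$ is a square, then $\langle d_{P^\natural}\rangle=1$. If the data come from a special group $G'$, then $P^\natural\times^NG'$ is a trivial torsor. So $X^\natural\cong X$, compatibly with the obstruction theories and orientations.
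\end{proof}

\subsection{The fixed point formula}
Decompose $X^T$ as a disjoint union of subschemes $Z$, each the $N$-orbit of a connected component.

\begin{definition}
The \emph{contribution} of $Z$ is
\[
I_Z=\ch\,\deg_N^\KW\big(e(N_i^\vir)^{-1}[Z,\phi^T]_N^\vir\big)\in\sK.
\]
The classes are formed in $\KW$ with $S_T$ inverted. The degree is taken with respect to the given orientation of $E_\bullet|_Z$.
\end{definition}

\begin{theorem}[Localization of the degree]\label{thm:Degree}
The sum $\sum_ZI_Z$ lies in the subring $W(k)[[z]]$ of $\sK$, and
\[
\deg_k[X^\natural,\phi^\natural]^\vir=\Big(\sum_ZI_Z\Big)\Big|_{z=0}=\sum_Z\CT(I_Z).
\]
The first equality holds in $W(k)$ and the second in $\widehat W(k)\supset W(k)$. If $Z$ consists of two components exchanged by $\sigma$, then $I_Z=0$.
\end{theorem}

\begin{proof}
Let $c=\deg_N^\kw[X,\phi]_N^\vir\in\kw_N^0(k)=\KW^0_N(k)$. Virtual classes and degree maps are natural for the maps of $\SL$-oriented ring spectra $\KW\leftarrow\kw\to\EM(\sW_*)$. So $c$ is the degree in $\KW$, and its image in $H^0(BN,\sW)$ is \eqref{eqn:ab}. By Propositions~\ref{prop:Char}(1) and \ref{prop:Twist}, the constant term of $\ch(c)\in W(k)[[z]]$ is
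\[
a-b=\deg_k[X^\natural,\phi^\natural]^\vir.
\]
Now apply $\ch\circ\deg_N^\KW$ to Theorem~\ref{thm:VirLoc} for $\sE=\KW$. This gives $\ch(c)=\sum_ZI_Z$ in $\sK$. Both equalities follow by Lemma~\ref{lem:CT}(1) and (2).

If $Z$ consists of two exchanged components, it maps equivariantly to $N/T$. On $N/T$ the bundle $\rho_1$ is a sum of two equivariant line bundles. Hence $e(\rho_1)$ vanishes on $Z$, and the localized homology of $Z$ is zero.
\end{proof}

\subsection{Isolated fixed points}
Let $Z$ be an $N$-stable connected component of $X^T$ on which $E_\bullet^\fix$ is acyclic. Then $\Omega_Z=0$, so $Z=\Spec K$ for a finite separable extension $K/k$. The involution $\sigma$ of $K$ may be non-trivial.

Choose $K$-bases of the positive weight spaces of $F_0|_Z$ and $F_1|_Z$. For each basis vector $u$ of weight $m$, adjoin the vector $(-1)^m\sigma u$. This gives equivariant isomorphisms $F_r^\mov\cong K\otimes_kV_r$ for $r=0,1$, where
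\[
V_0=\rho_{m_1}\oplus\dots\oplus\rho_{m_n},\qquad V_1=\rho_{w_1}\oplus\dots\oplus\rho_{w_n}.
\]
The numbers of summands agree because $E_\bullet$ has rank zero. Put $\epsilon=\sum(w_i-m_i)$.

These bases and the quasi-isomorphism $E_\bullet^\fix\simeq0$ identify $\det E_\bullet|_Z$ with $K\otimes\sgn^\epsilon$. The orientation therefore gives a non-degenerate $K$-bilinear form $b_Z$ on the $K$-line $L=\sL|_Z$, with
\[
b_Z(\sigma u,\sigma v)=(-1)^\epsilon\sigma b_Z(u,v).
\]
The torus $T$ acts trivially on $L$, since $\sigma$ reverses weights. For even $\epsilon$, define
\begin{equation}\label{eqn:Theta}
\theta_Z=\big[L,\ (u,v)\mapsto\Tr_{K/k}b_Z(u,\sigma v)\big]\in W(k),
\end{equation}
and put $R_Z=(-1)^{\epsilon/2}\prod_i\{w_i\}/\{m_i\}$.

\begin{proposition}\label{prop:Isolated}
If $\epsilon$ is odd, then $I_Z=0$. If $\epsilon$ is even, then $R_Z$ lies in $\Z[z][\Delta_1^{-1},\Delta_2^{-1},\dots]$ and $I_Z=\theta_ZR_Z$.
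\end{proposition}

\begin{proof}
Under $E_\bullet^\fix\simeq0$, the virtual class of $Z$ is $[Z]$. The class $e(N_i^\vir)^{-1}$ is the pull-back of $e(V_1)/e(V_0)$ along $\pi\colon Z\to\Spec k$. The trivialization of the twist is multiplication by a unit $o$ in the $\sgn^{-\epsilon}$-twisted group $\KW^0_N$ of $Z$, determined by $(L,b_Z)$. By the projection formula,
\[
I_Z=\ch\big(\pi_*(o)\cdot e(V_1)/e(V_0)\big).
\]

We compute $\pi_*(o)$ on each $B_j$. Let $N$ act on $\G_m$ through $\sgn$, and put $\tilde B_j=\G_m\times^NE_jN$. This is the complement of the zero section in a line bundle on $B_j$. The Euler class of that bundle vanishes, so pull-back to $\tilde B_j$ is injective on $\KW^*$ with any twist.

There is a smooth map $\tilde B_j\to\G_m/\{\pm1\}=\Spec k[d^{\pm1}]$. Since $N$ acts on $(Z,L,b_Z)$ through $N/T$, the Borel construction of these data over $\tilde B_j$ is pulled back from $\Spec k[d^{\pm1}]$. The Witt group of this scheme injects into $W(k(d))$, and over $k(d)$ push-forward is the trace transfer. Thus $\pi_*(o)$ is given by the form $\Tr_{K/k}b_Z$ on the $k$-representation $L$ of $N/T$.

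If $\epsilon$ is odd, the two eigenspaces of $\sigma$ are Lagrangians for this form, so $\pi_*(o)=0$. If $\epsilon$ is even, $\pi_*(o)$ is the image of $[L,\Tr_{K/k}b_Z]\in W_N(k)$, whose character is $\theta_Z$.

In the even case it remains to evaluate
\[
e(V_1)/e(V_0)=\beta^ne(V_1\oplus V_0)\big/\beta^ne(V_0\oplus V_0).
\]
In both numerator and denominator, the $2n$ summands can be grouped into $n$ pairs of equal parity. All summands have even rank, so reordering them introduces no sign. By Proposition~\ref{prop:Char}(2), the character of the quotient is
\[
\frac{(-1)^{n+\sum(w_i+m_i)/2}\prod_i\{w_i\}\{m_i\}}{(-1)^{n+\sum m_i}\prod_i\Delta_{m_i}}=R_Z.
\]
The numerator is a Laurent polynomial in $q^2$ that is invariant under $q\mapsto q^{-1}$, so it lies in $\Z[z]$.
\end{proof}

\begin{corollary}\label{cor:Isolated}
Suppose that $E_\bullet^\fix$ is acyclic on every $N$-stable connected component $Z$ of $X^T$. Summing over those $Z$ for which $\epsilon$ is even, we have
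\[
\deg_k[X^\natural,\phi^\natural]^\vir=\sum_Z\nu(R_Z)\,\theta_Z\quad\text{in }W(k)\subset W(k)\otimes\Z_{(2)}.
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:Degree}, Proposition~\ref{prop:Isolated} and Lemma~\ref{lem:CT}(3).
\end{proof}

\begin{example}
The Euler class of a bundle $V$ on a smooth $X$ is the virtual class for $V^\vee\xrightarrow{0}\Omega_X$. As a check, we recover the known count of lines on a cubic surface. Take $X=\mathrm{Gr}(2,\rho_3\oplus\rho_1)$ and $V=\mathrm{Sym}^3S^\vee$, with $S$ the tautological subbundle. The data come from $\SL_4$, so $X^\natural\cong X$.

Two of the six $T$-fixed points are $N$-stable, namely $S=\rho_3$ and $S=\rho_1$. Both have positive tangent weights $4,2$, so localization at $X^T$ in Witt sheaf cohomology inverts $2$. Comparing bases shows that the two forms $\theta_Z$ are $1$ and $-1$. For a suitable sign of the orientation, the contributions are
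\[
\frac{\{9\}\{3\}}{\{4\}\{2\}}\qquad\text{and}\qquad-\frac{\{3\}\{1\}}{\{4\}\{2\}}=-\frac{z+3}{(z+2)(z+4)}.
\]
Their sum is $q^6+q^2-1+q^{-2}+q^{-6}$. Evaluating each contribution at $z=0$ gives $27/8-3/8$, which carries no information unless $k$ is formally real. Corollary~\ref{cor:Isolated} replaces this with $3-0$, valid in $W(k)$ for every $k$.
\end{example}

\begin{remark}\label{rem:Concluding}
1. In general the data on $X^T$ do not determine the untwisted degree. For $c\in k^\times$, let $X_0\subset\mathbb A^1$ be the zero scheme of $cu^3$, with $T$ scaling $u$. Give it the obstruction theory defined by this equation. The determinant is a character of even weight, and we orient it using the standard bases. Put $X=N\times^TX_0$. The scheme $X^T$, its induced obstruction theory, and the restrictions of $E_\bullet$ and the orientation are all independent of $c$. However, $\deg_k[X,\phi]^\vir=2\langle c\rangle$, up to a sign independent of $c$. Over $\mathbb R$ this takes both values $\pm2$.\\[2pt]
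2. In the example the sum of the contributions is a polynomial in $z$. We have proved only that it is always a power series, which is all that the computation of the degree requires.
\end{remark}

\end{document}
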